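\documentclass[11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Xb}{\overline{X}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\UW}{UW}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Width and surgery structure of conformally flat manifolds]{From the maximal dimension of Yamabe singularities to the sharp Urysohn width and the surgery structure of conformally flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

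\begin{abstract}
A complete conformal metric of positive scalar curvature on a domain of $\bS^n$ has a singular set of dimension at most $(n-2)/2$. We prove an intrinsic and uniform counterpart of this theorem of Schoen and Yau. Every complete locally conformally flat $n$-manifold with scalar curvature at least one maps to a complex of dimension $\fl{n/2}$ with fibers of diameter at most $C(n)$. It also bounds a locally finite orbifold handlebody with handles of index at most $n/2$. Nothing is assumed about the fundamental group, the injectivity radius or the rest of the curvature.

For Kleinian manifolds, the same holds for the curvature of any order $2s\in(0,n)$, with dimension $\fl{(n-2s)/2}+1$. This number is optimal for all $n$ and $s$, and it is attained by the Yamabe metrics whose singular set has the maximal dimension $(n-2s)/2$.
\end{abstract}

\maketitle

\section{Introduction}

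\subsection{Overview}

Let $n\geq3$ and $0<s<\frac n2$. Denote by $P_s$ the conformal Laplacian of order $2s$ on the unit sphere $(\bS^n,g_0)$. We study complete metrics $g=u^{4/(n-2s)}g_0$ on domains $\Omega=\bS^n\setminus\Sigma$, and their quotients, whose curvature of order $2s$ is at least that of the sphere:
\begin{equation}\label{eq:main}
P_su\geq\Lambda_s\,u^{\frac{n+2s}{n-2s}},\qquad \Lambda_s=P_s1=\frac{\Gamma(\frac n2+s)}{\Gamma(\frac n2-s)}.
\end{equation}
Equality gives the singular Yamabe problem of order $2s$. For $s=1$, \eqref{eq:main} says that the scalar curvature satisfies $R_g\geq n(n-1)$, and every complete locally conformally flat manifold with this curvature bound is such a quotient.

The number $\frac{n-2s}{2}$ is the largest dimension that $\Sigma$ can have for distributional solutions; see \cite{SY,GMS,CD}. This is a statement about a set that lies outside the manifold. It makes no use of the size of the curvature, and it is empty when $\Omega=\bS^n$. We ask what the same number says about the Riemannian manifold itself. We obtain the following.
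\begin{itemize}
\item Complete locally conformally flat manifolds with $R_g\geq1$ have universally bounded Urysohn width in dimension $\fl{n/2}$ (Theorem \ref{thm:width}). For general manifolds, the dimension in Gromov's width conjecture is $n-2$.
\item These manifolds bound locally finite orbifold handlebodies with handles of index at most $n/2$. When the fundamental group is torsion-free, they are therefore obtained from spheres by surgeries of dimension at most $\frac{n-2}2$ (Theorem \ref{thm:surgery}).
\item Both conclusions have versions for curvatures of every order, and for spectral lower bounds on $R_g$ (Theorems \ref{thm:frac}--\ref{thm:spec}).
\item The dimension in the width bound is optimal for every order, already among smooth conformal metrics on $\bS^n$ (Theorem \ref{thm:sharp}).
\end{itemize}

\subsection{Organization}
Section \ref{sec:motivation} reviews earlier work and Section \ref{sec:results} states the results. All the upper bounds follow from one integral criterion, Theorem \ref{thm:crit}, which is proved in Sections \ref{sec:mass}--\ref{sec:crit}. We verify the criterion under the various curvature hypotheses in Section \ref{sec:curv} and prove optimality in Section \ref{sec:sharp}. The results we quote are stated in Appendix \ref{app}.

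\subsection{Notations}
\begin{itemize}
\item The manifold $M$ is connected, smooth and without boundary, of dimension $n\geq3$. LCF stands for locally conformally flat.
\item The \emph{Urysohn $k$-width} $\UW_k(M,g)$ is the infimum of those $D$ for which $M$ admits a continuous map to a simplicial complex of dimension at most $k$ whose fibers have diameter at most $D$. The \emph{macroscopic dimension} is the least $k$ with $\UW_k<\infty$.
\item $\bH$ is hyperbolic $(n+1)$-space, in the ball model with boundary $\bS^n$.
\item A \emph{complete Kleinian manifold} is a quotient $M=\Omega/\Gamma$ with a smooth complete metric whose lift is $g=\varrho^2g_0$. Here $\Omega\subset\bS^n$ is open and connected, and $\Gamma$ is a group of M\"obius transformations, possibly trivial, acting freely and properly discontinuously on $\Omega$. We put $\Sigma=\bS^n\setminus\Omega$.
\item Such a group acts properly discontinuously on $\bH\cup\Omega$. We set $X=\bH/\Gamma$ and $\Xb=(\bH\cup\Omega)/\Gamma$. Thus $\Xb$ is an orbifold with boundary $M$, and it is a manifold near $M$.
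\item $f\asymp h$ means that $f/h$ is bounded above and below by positive constants.
\end{itemize}

\section{Geometric motivation}\label{sec:motivation}

\subsection{The maximal dimension of the singular set}
Schoen and Yau \cite{SY} discovered that complete LCF manifolds of nonnegative scalar curvature are Kleinian, and found the bound $\frac{n-2}{2}$ for $\dim\Sigma$. Auxiliary hypotheses in these two statements were removed in \cite{LUY,CL} and \cite{MQ}, respectively. Restrictions for other orders are in \cite{CHY,GMS,MQ}.

Constant curvature metrics singular along submanifolds of positive dimension $k<\frac{n-2s}2$ were built in \cite{MP} for $s=1$ and in \cite{Ao} for $s\in(0,1)$. At $k=\frac{n-2s}2$ the equation in the normal variables is Serrin-critical, and the conformal factor acquires a logarithm. This case is due to Pacard \cite{Pa} for $s=1$ and to Chan and DelaTorre \cite{CD} for $s=\frac12$. These logarithmic metrics turn out to be extremal for our theorems.

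\subsection{Width and topology under positive scalar curvature}
Gromov \cite{Gr86,Gr96} conjectured that $\UW_{n-2}(M,g)\leq C(n)$ for every complete manifold with $R_g\geq1$. See \cite{LM} for $n=3$. Proofs for $n\geq4$, also under the spectral condition $-4\Delta+R_g\geq1$, are presented in the recent preprints \cite{O1,O2}; we do not use them. The product $\bS^2\times\R^{n-2}$ shows that $n-2$ cannot be lowered in general.

The closest earlier result is due to Deng \cite{De}. For a closed oriented LCF manifold with $n\geq5$ and $R_g>0$, he shows that the universal cover has macroscopic dimension at most $\fl{(n-1)/2}$. The proof goes through the convex cocompactness of the fundamental group \cite{Iz} and its asymptotic dimension. It gives no uniform constant, and no information on the width of $M$ itself. Theorem \ref{thm:sharp} shows that, for even $n$, the number $\fl{(n-1)/2}$ fails both for complete manifolds and as a uniform bound. Table \ref{table} compares these statements.

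\begin{table}[h]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|}
\hline
Class of manifolds & Dimension & Uniform constant & Reference\\
\hline\hline
complete, $R_g\geq1$ & $n-2$ & yes & \cite{O1}\\
\hline
universal covers of closed LCF, $R_g>0$ & $\fl{(n-1)/2}$ & no & \cite{De}\\
\hline
complete LCF, $R_g\geq1$ & $\fl{n/2}$ & yes & Theorem \ref{thm:width}\\
\hline
complete Kleinian, \eqref{eq:main} & $\fl{(n-2s)/2}+1$ & yes & Theorem \ref{thm:frac}\\
\hline
\end{tabular}
\medskip
\caption{Dimensions in which the Urysohn width is bounded}\label{table}
\end{table}

On the topological side, complete orientable three-manifolds with $R_g\geq1$ are possibly infinite connected sums of spherical space forms and copies of $\bS^2\times\bS^1$; see \cite{Wa}. For Kleinian groups, Kapovich \cite{Ka} bounded the homological dimension by the critical exponent plus one, relative to the cusps. Connell, McReynolds and Wang \cite{CMW}, following \cite{BCG}, studied the gradient flow of the total mass of a conformal density and bounded the Morse indices of that function. For closed $M$, a handle decomposition with no control of size can be extracted from \cite{Iz,CMW}. Our Hessian estimate is theirs, applied to a density that comes from the metric.

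\section{Main results}\label{sec:results}

\subsection{Width in half the dimension}

\begin{thm}\label{thm:width}
Let $(M^n,g)$ be a complete LCF manifold with $R_g\geq1$. Then
\[
\UW_{\fl{n/2}}(M,g)\leq C(n).
\]
\end{thm}

The manifold may be closed or open. Its curvature may be unbounded, and its fundamental group may be infinitely generated and have torsion.

\subsection{Surgery structure}

An \emph{orbifold handle of index $i$} is a quotient $(D^i\times D^{n+1-i})/G$ by a finite group $G\subset O(i)\times O(n+1-i)$. It is attached along $(\partial D^i\times D^{n+1-i})/G$. An \emph{$m$-handlebody} is built from the empty set by attaching, one after another, a locally finite family of orbifold handles of index at most $m$.

\begin{thm}\label{thm:surgery}
Let $(M^n,g)$ be a complete LCF manifold with $R_g\geq1$. Then $M$ is diffeomorphic to the boundary of an $\fl{n/2}$-handlebody $H$, in such a way that the part of $M$ lying on any one handle has diameter at most $C(n)$.

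If $\pi_1(M)$ is torsion-free, then $H$ is an aspherical manifold with $\pi_1(H)=\pi_1(M)$. In that case $M$ is obtained from a disjoint union of $n$-spheres by a locally finite sequence of surgeries on spheres of dimension at most $\frac{n-2}2$.
\end{thm}

To state the further results, we give the two conclusions a common name.

\begin{defn}
A complete Kleinian manifold $(M,g)$ is \emph{$(m,D)$-narrow} if $\UW_m(M,g)\leq D$, and $\Xb$ is diffeomorphic to an $m$-handlebody in which every handle meets $M$ in a set of $g$-diameter at most $D$.
\end{defn}

\subsection{Curvatures of other orders}

We say that \eqref{eq:main} holds \emph{in distributions} if $\Sigma$ has measure zero, $u\in L^{\frac{n+2s}{n-2s}}(\bS^n)$, and
\[
\int_{\bS^n}uP_s\zeta\geq\Lambda_s\int_{\bS^n}u^{\frac{n+2s}{n-2s}}\zeta\qquad\text{for all }0\leq\zeta\in C^\infty(\bS^n).
\]

\begin{thm}\label{thm:frac}
Let $0<s<\frac n2$ and let $(M,g)$ be a complete Kleinian manifold such that $u=\varrho^{(n-2s)/2}$ satisfies \eqref{eq:main} in distributions. Then $M$ is $\big(\fl{\frac{n-2s}2}+1,\,C(n,s)\big)$-narrow.
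\end{thm}

For the Paneitz operator the hypotheses can be made intrinsic.

\begin{thm}\label{thm:Q}
Let $(M^n,g)$, $n\geq5$, be a complete LCF manifold with $R_g\geq0$ and fourth order $Q$-curvature at least one. Then $M$ is $\big(\fl{n/2}-1,\,C(n)\big)$-narrow.
\end{thm}

\subsection{Spectral lower bounds}

\begin{thm}\label{thm:spec}
Let $0\leq a\leq4$, and let $(M,g)$ be a complete Kleinian manifold with
\begin{equation}\label{eq:spec}
\int_M\big(a|\nabla\phi|_g^2+R_g\phi^2\big)\,dv_g\geq\int_M\phi^2\,dv_g\qquad\text{for all }\phi\in C_c^\infty(M).
\end{equation}
Then $M$ is $\big(\fl{\kappa_a}+1,\,C(n,a)\big)$-narrow, where
\[
\kappa_a=(n-2)\Big(1+\sqrt{1-\tfrac{a(n-2)}{4(n-1)}}\Big)^{-1}.
\]
\end{thm}

For $a=4$, the condition considered in \cite{O2}, the dimension is $\fl{n-\sqrt{n-1}}$.

\subsection{Optimality}

\begin{thm}\label{thm:sharp}
Let $0<s<\frac n2$ and $k=\fl{\frac{n-2s}2}$.
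\begin{enumerate}
\item There is a complete conformal metric on $\bS^n\setminus\bS^k$ which satisfies \eqref{eq:main} in distributions and has $\UW_k=\infty$.
\item There are smooth conformal metrics $g_j$ on $\bS^n$ which satisfy \eqref{eq:main} and have $\UW_k(\bS^n,g_j)\to\infty$.
\end{enumerate}
\end{thm}

More generally, by Lemma \ref{lem:lower}, every metric as in Theorem \ref{thm:frac} that blows up along a submanifold of dimension $\frac{n-2s}2$ has macroscopic dimension exactly $\frac{n-2s}2+1$. This applies to the metrics of \cite{Pa,CD}.

\begin{remark}
Chan and DelaTorre \cite{CD} conjecture that non-distributional solutions exist with singular sets of certain higher dimensions. We do not address that conjecture. By Lemma \ref{lem:lower}, such solutions would violate the conclusion of Theorem \ref{thm:frac}.
\end{remark}

\subsection{An integral criterion}

Each $z\in\bH$ determines a round metric $g_z$ on $\bS^n$, with normalized volume $\omega_z$:
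\[
K_z(\xi)=\frac{1-|z|^2}{|z-\xi|^2},\qquad g_z=K_z^2g_0,\qquad d\omega_z=K_z^n\,d\omega_0 .
\]
Write $g=\varrho_z^2g_z$, so that $\varrho_z=\varrho/K_z$. For $0<\kappa\leq n-1$ and $q=n-\kappa$, define the \emph{mass function}
\begin{equation}\label{eq:Phi}
\Phi(z)=\int_\Omega\varrho_z^{\,q}\,d\omega_z=\int_\Omega K_z^{\kappa}\varrho^q\,d\omega_0 .
\end{equation}

\begin{thm}\label{thm:crit}
A complete Kleinian manifold with $\Phi\leq1$ on $\bH$ is $\big(\fl\kappa+1,\,C(n,\kappa)\big)$-narrow.
\end{thm}

Replacing $g$ by $\lambda^2g$ multiplies $\Phi$ by $\lambda^q$, so any upper bound for $\Phi$ can be used. Our constants come from a compactness argument and are not explicit.

\section{The mass function}\label{sec:mass}

In Sections \ref{sec:mass}--\ref{sec:crit} we assume the hypotheses of Theorem \ref{thm:crit} and put $m=\fl\kappa+1$. Constants $C,c$ depend only on $n$ and $\kappa$. Functions on $X$ are identified with $\Gamma$-invariant functions on $\bH$. Their derivatives are measured in the hyperbolic metric $g_\bH$, and $d_X$ is the quotient distance.

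\subsection{Sketch of main ideas}

We push $M$ into $X$ along the ascending gradient flow of a perturbation of $\log\Phi$.
\begin{enumerate}
\item The Hessian of $\log\Phi$ is uniformly negative in all but $m$ directions. So any Morse function close to $\log\Phi$ has unstable manifolds of dimension at most $m$.
\item The distance of $M$ extends to $\Xb$, and a unit hyperbolic step near $z$ has size at most $C\Phi(z)^{1/q}$ for the extension.
\item A flow line of $\log\Phi$ may drift very far while $\Phi$ hardly changes. We construct a small perturbation $F$ that increases by a fixed amount whenever one of its flow lines travels a fixed distance in $X$. This is the main step, because $X$ may be arbitrarily collapsed.
\item Since $\Phi\leq1$, the sizes of the steps along a flow line of $F$ are then dominated by a geometric series. So $M$ moves a bounded distance and ends up near an $m$-dimensional set.
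\end{enumerate}

\subsection{Partial concavity}

The following computation is the one in \cite[Section 2]{CMW}.

\begin{lem}\label{lem:hess}
The function $\Phi$ is smooth, positive and $\Gamma$-invariant, and $|\nabla^j\log\Phi|\leq C_j$ for all $j\geq1$. Each tangent space of $\bH$ has a subspace of dimension $n+1-m$ on which
\[
\nabla^2\log\Phi\leq-\sigma g_\bH,\qquad \sigma=\frac{\kappa(m-\kappa)}{m+1}>0 .
\]
\end{lem}

\begin{proof}
An element $\gamma\in\Gamma$ preserves $g$ and carries $g_z$ to $g_{\gamma z}$, so $\Phi$ is invariant. For each $\xi$, the function $-\log K_z(\xi)$ is a Busemann function of $z$. Hence $\nu_\xi=d\log K_z(\xi)$ has unit length and satisfies $\nabla\nu_\xi=\nu_\xi\otimes\nu_\xi-g_\bH$. Differentiating \eqref{eq:Phi} gives $|\nabla^j\Phi|\leq C_j\Phi$ and
\[
\nabla^2\log\Phi\leq\frac{\nabla^2\Phi}{\Phi}=\kappa\big((\kappa+1)T-g_\bH\big),\qquad T=\frac1\Phi\int_\Omega\nu_\xi\otimes\nu_\xi\,K_z^\kappa\varrho^q\,d\omega_0 .
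\]
The form $T$ is nonnegative with trace one. So all its eigenvalues, apart from the $m$ largest, are at most $\frac1{m+1}$. The corresponding eigenvectors span the required subspace.
\end{proof}

\subsection{Extension of the distance}

Fix $o\in\Omega$. By completeness, the Lipschitz functions
\begin{equation}\label{eq:cut}
\chi_j=\min\big\{1,(2-d_g(o,\cdot)/j)_+\big\}
\end{equation}
have compact support in $\Omega$. They increase to $\mathbf 1_\Omega$ and satisfy $|\nabla\chi_j|_{g_0}\leq\varrho/j$.

\begin{lem}\label{lem:ext}
The set $\Sigma$ has measure zero. If $f$ is bounded and $1$-Lipschitz on $(\Omega,g)$, then $f\in W^{1,q}(\bS^n)$, and $\hat f(z)=\int f\,d\omega_z$ satisfies $|\nabla\hat f|\leq C\Phi^{1/q}$.
\end{lem}

\begin{proof}
Since $\varrho\in L^q(\Omega)$, we have $\nabla\chi_j\to0$ in $L^q(\bS^n)$. So $\mathbf 1_\Omega$ is constant almost everywhere, and $f\chi_j\to f$ in $W^{1,q}(\bS^n)$. Each $\omega_z$ is a probability measure, hence $d\hat f=n\int(f-\hat f(z))\nu_\xi\,d\omega_z$. The Poincar\'e inequality on the unit sphere $(\bS^n,g_z)$ gives
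\[
|\nabla\hat f(z)|\leq C\int|\nabla f|_{g_z}\,d\omega_z\leq C\int\varrho_z\,d\omega_z\leq C\Phi(z)^{1/q}.\qedhere
\]
\end{proof}

If $f$ is a function on $M$, then $\hat f$ descends to $X$, and we set $\hat f=f$ on $M$. For $z,z'\in\Xb$ define
\[
\delta(z,z')=\sup\big\{|\hat f(z)-\hat f(z')|:\ f\text{ bounded and $1$-Lipschitz on }M\big\}.
\]

\begin{prop}\label{prop:delta}
The function $\delta$ is a finite continuous pseudometric on $\Xb$, and it agrees with the Riemannian distance $d_M$ on $M$. Moreover:
\begin{enumerate}
\item $\delta(z,z')\leq C\Phi(z)^{1/q}d_X(z,z')$ whenever $z,z'\in X$ and $d_X(z,z')\leq6$;
\item every $\delta$-bounded subset of $\Xb$ is relatively compact.
\end{enumerate}
\end{prop}

\begin{proof}
Truncated distance functions show that $\delta=d_M$ on $M$. Assertion (1) follows from Lemma \ref{lem:ext}, because $\log\Phi$ is Lipschitz.

Let $x\in\Omega$. The truncations of $d_g(x,\cdot)$ have gradients bounded in $L^1(\bS^n)$ and are uniformly bounded near $x$. By the Poincar\'e inequality, $d_g(x,\cdot)\in L^1(\bS^n)$. The kernel $K_z^n$ is an approximate identity, so
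\[
\delta(z,x)\leq\int d_g(x,\xi)\,d\omega_z(\xi)\to0\qquad\text{as }z\to x .
\]
Together with (1) and the triangle inequality, this proves finiteness and continuity.

For (2), bounded subsets of $M$ are relatively compact by completeness. Let $z\in X$ satisfy $\delta(z,o)\leq D$, and lift it to $\bH$. By monotone convergence $\int d_M(o,\xi)\,d\omega_z\leq D$, and also $\int\varrho_z\,d\omega_z\leq1$. By Chebyshev's inequality there is $\xi\in\Omega$ with $d_M(o,\xi)\leq3D$ and $\varrho_z(\xi)\leq3$. Moving $z$ and $\xi$ by the same element of $\Gamma$, we may assume that $\xi$ lies in the compact set $B=\{d_g(o,\cdot)\leq3D\}\subset\Omega$. Then $K_z(\xi)\geq\frac13\min_B\varrho$. The points $z$ satisfying this inequality for some $\xi\in B$ form a set whose closure in the closed unit ball meets $\bS^n$ only in $B$. This set is therefore relatively compact in $\bH\cup\Omega$.
\end{proof}

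\subsection{Behavior at the boundary}

\begin{lem}\label{lem:bdry}
Let $\kappa_*=\min\{\kappa,n-\kappa\}$, and let $t$ be a smooth boundary defining function of $\Xb$ near $M$. Then $|\nabla\log\Phi-\kappa_*\nabla\log t|\to0$ as $t\to0$, locally uniformly on $M$.
\end{lem}

\begin{proof}
Use the half-space model, and write $g=\tilde\varrho^{\,2}|d\xi|^2$. Up to a constant factor,
\[
\Phi(x,y)=\int\Big(\frac{y}{|x-\xi|^2+y^2}\Big)^\kappa\tilde\varrho(\xi)^q\,d\xi .
\]
Let $y\to0$ with $x$ in a compact subset of $\Omega$. The region away from $x$ contributes $O(y^\kappa)$, and $\tilde\varrho$ is smooth and positive near $x$. So $\Phi$ is uniformly asymptotic to
\[
b(x)y^\kappa\ \text{ if }2\kappa<n,\qquad b(x)y^\kappa\log\tfrac1y\ \text{ if }2\kappa=n,\qquad b(x)y^{n-\kappa}\ \text{ if }2\kappa>n,
\]
with $b$ continuous and positive. In each case $\log\Phi(x+yx',yy')-\log\Phi(x,y)\to\kappa_*\log y'$, locally uniformly in $(x',y')$. The second derivatives are bounded by Lemma \ref{lem:hess}, so the gradients converge as well. Finally, $t/y$ is smooth and positive, which gives $|\nabla\log t-\nabla\log y|=O(y)$.
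\end{proof}

\section{A gradient flow with short trajectories}\label{sec:flow}

\subsection{General strategy}

To prevent slow drift, we surround each point of a net in $X$ by an annulus that no flow line can cross cheaply. We must not assume that $\Gamma$ acts with large displacement. So we only perturb by functions of the distance to an orbit, which are always invariant and have universal bounds after smoothing. The next lemma shows that one such function is enough for each annulus.

\subsection{The local perturbation}

Let $B_r\subset\bH$ be the ball of hyperbolic radius $r$ about the origin.

\begin{lem}\label{lem:local}
Let $\mathcal F$ be a family of smooth functions on $B_5$ that is bounded in $C^j$ for every $j$, and let $\eps>0$. There is $c=c(\mathcal F,\eps)>0$ with the following property. For all $F,h\in\mathcal F$ there is $t\in[0,\eps]$ such that, for every $a\in\R$, some $r\in[2,3]$ satisfies
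\[
|F+th-a|+|\nabla(F+th)|>c\qquad\text{on }\{h=r\}\cap\overline{B}_4 .
\]
\end{lem}

\begin{proof}
Suppose that the property fails for $c=1/j$ and a pair $F_j,h_j$, for each $j$. After passing to a subsequence, $F_j\to F$ and $h_j\to h$ in $C^\infty_{\rm loc}(B_5)$.

Fix $t\in[0,\eps]$. There are numbers $a_j$ such that, for every $r\in[2,3]$, some point of $\{h_j=r\}\cap\overline B_4$ satisfies
\[
|F_j+th_j-a_j|+|\nabla(F_j+th_j)|\leq1/j .
\]
The sequence $(a_j)$ is bounded; let $a(t)$ be one of its limit points. By compactness, for every $r\in[2,3]$ there is a point of $\overline B_4$ at which
\[
h=r,\qquad F=a(t)-tr,\qquad\nabla F+t\nabla h=0 .
\]

Consider the smooth map $\Psi=(h,F):B_5\to\R^2$, and let $S$ be the image of $\overline B_4\cap\{\operatorname{rank}d\Psi\leq1\}$. We have shown that the compact set $S$ contains a segment of slope $-t$ and length at least one for each $t\in[0,\eps]$. A finite union of rotated copies of $S$ therefore contains a unit segment in every direction. By Davies' theorem \ref{A:davies}, $S$ has Hausdorff dimension two. By the Sard--Federer theorem \ref{A:sard}, it has dimension at most one. This is a contradiction.
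\end{proof}

\subsection{The global perturbation}

Let $\{z_i\}$ be a maximal $1$-separated subset of $X$. Average the lift of $d_X(z_i,\cdot)$ to $\bH$ against a fixed smooth radial probability kernel supported in radius $\frac12$. The result $h_i$ is smooth and $\Gamma$-invariant, and
\begin{equation}\label{eq:h}
|h_i-d_X(z_i,\cdot)|\leq\tfrac12,\qquad|\nabla^jh_i|\leq C_j\quad(j\geq1).
\end{equation}
Write $\|f\|_{C^2}=\sup(|f|+|\nabla f|+|\nabla^2f|)$, and put $\eta=\frac12\min\{1,\sigma,\kappa_*\}$.

\begin{prop}\label{prop:F}
There are $c_0=c_0(n,\kappa)>0$ and a smooth $\Gamma$-invariant function $F$ on $\bH$, with only nondegenerate critical points, such that $\|F-\log\Phi\|_{C^2}\leq\eta$ and the following holds. For every $i$ and every $a\in\R$ there is $r\in[2,3]$ with
\begin{equation}\label{eq:barrier}
|F-a|+|\nabla F|>c_0\qquad\text{on }\{h_i=r\}.
\end{equation}
\end{prop}

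\begin{proof}
We perturb in a bounded number of rounds, as is customary in quantitative transversality \cite{Do}. Fix a smooth function $\zeta$ with $\zeta(r)=r$ for $r\leq6$ and $\zeta(r)=0$ for $r\geq7$. Put $b_i=\zeta(h_i)$. Then $b_i=h_i$ on $B_X(z_i,5)$, the support of $b_i$ lies in $B_X(z_i,8)$, and $b_i$ is bounded in every $C^j$ by dimensional constants. Let $B\geq1$ bound all the norms $\|b_i\|_{C^2}$.

The points of the net within distance $16$ of a given one lift to a $1$-separated subset of a ball of radius $16$ in $\bH$. Their number is thus bounded in terms of $n$. So we can divide the net into classes $I_1,\dots,I_L$, with $L=L(n)$, such that points in the same class are more than $16$ apart. We set
\[
F_0=\log\Phi,\qquad F_l=F_{l-1}+\sum_{i\in I_l}t_ib_i\quad(1\leq l\leq L),
\]
with $t_i\in[0,1]$ to be chosen. The terms of each sum have disjoint supports.

Identify $B_5$ isometrically with the ball about a lift of $z_i$. Whatever the $t_i$ are, the restrictions of $h_i$ and of $F_l-F_l(z_i)$ to this ball belong to a family $\mathcal F$ as in Lemma \ref{lem:local}, which depends only on $n$ and $\kappa$. Define recursively
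\[
\eta_1=\eta,\qquad\eps_l=\frac{\eta_l}{2B},\qquad c_l=c(\mathcal F,\eps_l),\qquad\eta_{l+1}=\tfrac12\min\{\eta_l,c_l\}.
\]
In round $l$, for $i\in I_l$, choose $t_i\in[0,\eps_l]$ by applying Lemma \ref{lem:local} to $F_{l-1}-F_{l-1}(z_i)$ and $h_i$. By \eqref{eq:h}, every point of $X$ with $h_i\leq3$ has a lift in $\overline B_4$. Hence $F_l$ has property \eqref{eq:barrier} for all $i\in I_l$, with constant $c_l$. Also $\|F_l-F_{l-1}\|_{C^2}\leq\eta_l/2$.

Finally, by \ref{A:morse}, choose an invariant Morse function $F$ with $\|F-F_L\|_{C^2}\leq\eta_{L+1}$. Downward induction gives $\|F-F_l\|_{C^2}\leq\eta_{l+1}$ for $0\leq l\leq L$. Since $\eta_{l+1}\leq c_l/2$, the proposition holds with $c_0=\frac12\min_lc_l$.
\end{proof}

\subsection{Size of the trajectories}

The field $\nabla F$ is bounded and invariant, so it generates a complete flow $\phi_t$ on $X$. An \emph{ascending path} is a continuous path on a compact interval, made of finitely many arcs of trajectories traversed forwards. The arcs may begin or end at critical points.

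\begin{prop}\label{prop:short}
Every ascending path has $\delta$-diameter at most $C_*=C_*(n,\kappa)$.
\end{prop}

\begin{proof}
\textbf{Step 1: Gain over a fixed distance.} Consider an ascending path from $z$ to $z'$ with $d_X(z,z')=6$. We claim that $F(z')-F(z)\geq c'$ for some $c'=c'(n,\kappa)>0$.

Choose $z_i$ with $d_X(z,z_i)\leq1$. By \eqref{eq:h}, $h_i(z)\leq\frac32$ and $h_i(z')\geq\frac92$. Take $r$ as in \eqref{eq:barrier} for $a=F(z)$. The path contains a point $w$ with $h_i(w)=r$. If $F(w)-F(z)>c_0/2$, the claim follows because $F$ is nondecreasing along the path. Otherwise $|\nabla F(w)|>c_0/2$. Since $d_X(w,z_i)\leq\frac72$, the path continues after $w$ for a length greater than one. As $|\nabla^2F|\leq C$, we have $|\nabla F|\geq c_0/4$ on an initial portion of length $\min\{1,c_0/4C\}$. The derivative of $F$ with respect to arclength is $|\nabla F|$, so the claim follows again.

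\smallskip
\textbf{Step 2: Summation.} Let $w_0$ be the initial point of an ascending path. Let $w_{j+1}$ be the first point after $w_j$ at distance $6$ from it, as long as such a point exists. This gives points $w_0,\dots,w_J$ which cut the path into $J+1$ pieces. By Proposition \ref{prop:delta}(1), the piece starting at $w_j$ has $\delta$-diameter at most $Ce^{F(w_j)/q}$. Since $\Phi\leq1$, we have $F\leq1$, and Step 1 gives $F(w_j)\leq1-(J-j)c'$. The $\delta$-diameter of the path is therefore at most $C\sum_{l\geq0}e^{-lc'/q}$.
\end{proof}

\section{Width and handles: Proof of Theorem \ref{thm:crit}}\label{sec:crit}

\subsection{A transverse collar}

Take a smooth collar $M\times[0,1)\subset\Xb$ with coordinates $(x,t)$. For a smooth function $\eps:M\to(0,1)$, let $\mathcal C=\{t\leq\eps(x)\}$. On $\mathcal C$ the hyperbolic norm of $\nabla\log\eps$ is at most a locally bounded multiple of $|d\eps|_g$. With a partition of unity we can make $\eps$ and $|d\eps|_g$ smaller than any given positive continuous function. Recall that $|\nabla F-\nabla\log\Phi|\leq\kappa_*/2$. By Lemma \ref{lem:bdry} and the continuity of $\delta$, we can thus arrange that
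\begin{equation}\label{eq:collar}
\big\langle\nabla F,\nabla\log(t/\eps)\big\rangle>0\quad\text{and}\quad\delta\big((x,t),x\big)\leq1\qquad\text{on }\mathcal C\setminus M .
\end{equation}
The second condition and the completeness of $M$ imply that $\mathcal C$ is closed in $\Xb$.

Put $X'=\Xb\setminus\{t<\eps(x)\}$ and $x'=(x,\eps(x))$. Then $X'$ is closed in $\Xb$, and its boundary is $M'=\{x':x\in M\}$. By \eqref{eq:collar}, $X'$ contains every critical point of $F$, and the flow enters $X'$ transversally along $M'$. Propositions \ref{prop:delta}(2) and \ref{prop:short} have the following consequences, since the critical points are isolated.
\begin{enumerate}
\item[(a)] Each $\delta$-bounded set contains finitely many critical points.
\item[(b)] Every forward trajectory in $X'$ converges to a critical point.
\item[(c)] Every backward trajectory starting in $X'$ either reaches $M'$ or converges to a critical point.
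\end{enumerate}
Let $W^u(p)$ be the set of points whose backward trajectory converges to the critical point $p$. On $\bH$ it is a smooth open disc, tangent at $p$ to the positive eigenspace of $\nabla^2F$. By Lemma \ref{lem:hess} and $\eta\leq\sigma/2$,
\begin{equation}\label{eq:index}
\dim W^u(p)\leq m .
\end{equation}

\subsection{The width bound}

Let $A\subset X$ be the union of the sets $W^u(p)$. By \eqref{eq:index}, it has zero $(m+1)$-dimensional Hausdorff measure with respect to $d_X$. By \ref{A:dim}, its covering dimension is at most $m$. So $A$ has a relatively open cover $\{V_\alpha\}$ of multiplicity at most $m+1$, with each $V_\alpha$ contained in an open set $O_\alpha\subset X$ of $\delta$-diameter at most one. The sets
\[
U_\alpha=\{z\in O_\alpha:\ d_X(z,V_\alpha)<d_X(z,A\setminus V_\alpha)\}
\]
are open and cover $A$. If $z$ belongs to finitely many given $U_\alpha$, then a point of $A$ almost closest to $z$ belongs to all the corresponding $V_\alpha$. So $\{U_\alpha\}$ also has multiplicity at most $m+1$. Let $U=\bigcup_\alpha U_\alpha$.

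Let $E\subset M'$ be compact. The set $\bigcup_{t\geq0}\phi_t(E)$ is $\delta$-bounded, hence relatively compact in $X'$. The limit set $\bigcap_{T>0}\overline{\bigcup_{t\geq T}\phi_t(E)}$ is compact and invariant in both time directions, so it is contained in $A$. Therefore $\phi_t(E)\subset U$ for all $t$ larger than some $T_E$.

Cover $M'$ by a locally finite family of such sets $E$. We obtain a continuous function $\tau:M\to[0,\infty)$ such that the continuous map
\[
\pi(x)=\phi_{\tau(x)}(x')
\]
takes values in $U$. By \eqref{eq:collar} and Proposition \ref{prop:short}, $\delta(x,\pi(x))\leq C_*+1$. Since $\delta=d_M$ on $M$, the sets $\pi^{-1}(U_\alpha)$ form an open cover of $M$ of multiplicity at most $m+1$, with diameters at most $2C_*+3$. A subordinate partition of unity maps $M$ to the nerve of this cover, and each fiber lies in one member of the cover. Thus
\[
\UW_m(M,g)\leq2C_*+3 .
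\]

\subsection{The handle decomposition}

We follow the classical construction of filtrations for gradient flows \cite{Sm}. Proposition \ref{prop:short} takes the place of compactness.

Write $p'\prec p$ if $p'\neq p$ are critical points and an ascending path leads from $p$ to $p'$. This is a strict partial order, because $F(p')>F(p)$. By Proposition \ref{prop:short} and (a), each $p$ has finitely many predecessors. So we can list the critical points as $p_1,p_2,\dots$, with each one after all its predecessors.

We construct compact domains $\varnothing=H_0\subset H_1\subset\cdots$ in the interior of $X'$ with these properties: $\nabla F$ points strictly inward along the smooth boundary of $H_j$; the critical points in $H_j$ are $p_1,\dots,p_j$; and $H_j$ is obtained from $H_{j-1}$ by attaching one handle of index at most $m$, which lies within $\delta$-distance $C_*+1$ of $p_j$.

Suppose that $H_{j-1}$ is given. Work in $\bH$ with its preimage, and with a lift $p$ of $p_j$ whose finite stabilizer is $G$. By (b) and the choice of the order, each nonconstant trajectory in $W^u(p)$ crosses $\partial H_{j-1}$ exactly once, transversally. So $D=W^u(p)\setminus\operatorname{int}H_{j-1}$ is a compact disc, equivariantly diffeomorphic to the unit disc of $T_pW^u(p)$. Its distinct $\Gamma$-translates are disjoint and form a locally finite family.

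Let $\rho$ be the distance to a slightly larger disc in $W^u(p)$. Since $\nabla F$ is tangent to $W^u(p)$, near $D$ we have
\[
\langle\nabla F,\nabla\rho^2\rangle=2\rho^2\,\nabla^2F(\mathbf n,\mathbf n)+o(\rho^2),
\]
where $\mathbf n$ is the unit normal direction. Near $p$ this is at most $-\lambda\rho^2$ for some $\lambda>0$, because the Hessian is negative definite on the normal space at $p$. Near the rest of $D$ it is $O(\rho^2)$, while $|\nabla F|$ is bounded below. Hence, for $N$ large, the function $e^{-NF}\rho^2$ strictly decreases along the flow at all points near $D$ with $\rho>0$.

A small sublevel set of this function is thus a $G$-invariant tube around $D$, which the flow enters through its lateral boundary. Add this tube and its translates to $H_{j-1}$, and round the corner; the flow still points inward. In the quotient we have attached a handle $(D^i\times D^{n+1-i})/G$, with $i\leq m$ by \eqref{eq:index}. If the tube is thin enough, it contains no other critical point and lies within $\delta$-distance one of $D$. This defines $H_j$.

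By (a) and the continuity of $\delta$, the handles form a locally finite family. So $H=\bigcup_jH_j$ is a closed $m$-handlebody. It contains all critical points in its interior, and the flow enters it transversally. By (b), every trajectory from $M'$ crosses $\partial H$ exactly once. A backward trajectory from $\partial H$ stays outside $H$, so by (c) it reaches $M'$. The flow therefore identifies $X'\setminus\operatorname{int}H$ with $M'\times[0,1]$.

It follows that $\Xb$ is $H$ with a collar attached, and so is diffeomorphic to $H$. The resulting diffeomorphism $M\to\partial H$ moves points by at most $C_*+1$ with respect to $\delta$. Each handle thus meets $M$ in a set of diameter at most $4C_*+4$. This proves Theorem \ref{thm:crit}.\qed

\section{Curvature bounds the mass: Proof of Theorems \ref{thm:width}--\ref{thm:spec}}\label{sec:curv}

\subsection{Proof of Theorem \ref{thm:frac}}

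Take $\kappa=\frac{n-2s}2$ and $q=\frac{n+2s}2$. Then $u=\varrho^\kappa$ and $u^{\frac{n+2s}{n-2s}}=\varrho^q$. Since $g_z$ is round, $P_s(K_z^\kappa)=\Lambda_sK_z^q$. Testing \eqref{eq:main} with $K_z^\kappa$ and using H\"older's inequality, we get
\[
\Phi(z)\leq\int\varrho^\kappa K_z^q\,d\omega_0=\int\varrho_z^\kappa\,d\omega_z\leq\Phi(z)^{\kappa/q}.
\]
As $\kappa<q$ and $\Phi(z)$ is finite, $\Phi(z)\leq1$. Theorem \ref{thm:crit} applies.\qed

\subsection{Proof of Theorems \ref{thm:width} and \ref{thm:surgery}}

Rescale so that $R_g\geq n(n-1)$. By \ref{A:liouville}, $M=\Omega/\Gamma$ is Kleinian, with $\Gamma\cong\pi_1(M)$ and $\Sigma$ of zero capacity. The function $u=\varrho^{(n-2)/2}$ satisfies \eqref{eq:main} pointwise in $\Omega$, with $P_1=-\Delta+\Lambda_1$. By \ref{A:remov}, it does so in distributions. Now apply Theorem \ref{thm:frac}, noting that $\fl{\frac{n-2}2}+1=\fl{n/2}$.

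If $\Gamma$ is torsion-free, it acts freely on $\bH$. Then all handles are ordinary handles, and $\Xb$ is an aspherical manifold with fundamental group $\Gamma$. Attaching a handle of index $i\geq1$ changes the boundary by a surgery on an $(i-1)$-sphere.\qed

\subsection{Proof of Theorem \ref{thm:Q}}

Again $M$ is Kleinian and $\Sigma$ has zero capacity. Take $\kappa=\frac{n-4}2$ and $u=\varrho^\kappa$, and rescale so that $P_2u\geq\Lambda_2\varrho^q$ in $\Omega$. Recall that $P_2=P_1(P_1-2)$, $\Lambda_1=\frac{n(n-2)}4$ and $\Lambda_2=\Lambda_1(\Lambda_1-2)$.

The function $v=\varrho^{(n-2)/2}$ satisfies $-\Delta v\geq-\Lambda_1v$, because $R_g\geq0$. Since $u=v^{\frac{n-4}{n-2}}$ is a concave power of $v$, we get $-\Delta u\geq-\frac{n(n-4)}4u$. Hence $(P_1-2)u\geq\frac{n-4}2u>0$ in $\Omega$. Applying \ref{A:remov} to $(P_1-2)u$ and then to $u$ gives
\[
\Lambda_2\int_\Omega\varrho^q\,d\omega_0\leq\Lambda_1\int_\Omega(P_1-2)u\,d\omega_0\leq\Lambda_2\int_\Omega\varrho^\kappa\,d\omega_0<\infty .
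\]
By H\"older's inequality, $\Phi(0)\leq1$. The hypotheses are M\"obius invariant, so $\Phi\leq1$ everywhere.\qed

\subsection{Proof of Theorem \ref{thm:spec}}

Inequality \eqref{eq:spec} lifts to $\Omega$. This is clear for $a=0$. For $a>0$ it is equivalent to the existence of a positive supersolution of $-a\Delta_g+R_g-1$, by \cite{FCS}.

The number $\kappa_a<n-2$ is a root of the convex polynomial
\[
A(k)=\tfrac a4k^2+(n-1)(n-2-2k),
\]
and $A(n)\leq2-n<0$. Fix $\kappa\in(\kappa_a,\fl{\kappa_a}+1)$. Then $q=n-\kappa>2$, and $A\leq-c<0$ on $[\kappa,n]$.

Write $\varrho=e^w$. For $T>0$ set
\[
W=\frac{\varrho^q}{1+\varrho^q/T},\qquad k=n-\frac{q}{1+\varrho^q/T}\in[\kappa,n].
\]
Test \eqref{eq:spec} with $\phi=\chi\varrho^{-n/2}W^{1/2}$, where $\chi=\chi_j$ is given by \eqref{eq:cut}. With all derivatives taken in $g_0$,
\[
\nabla\phi=\varrho^{-n/2}W^{1/2}\big(\nabla\chi-\tfrac k2\chi\nabla w\big),\qquad \varrho^2R_g=(n-1)\big(n-2\Delta w-(n-2)|\nabla w|^2\big).
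\]
Integrating the term with $\Delta w$ by parts, we obtain
\[
\int W\chi^2\,d\omega_0\leq\int\frac W{\varrho^2}\Big[n(n-1)\chi^2+A(k)\chi^2|\nabla w|^2+\big(4(n-1)-ak\big)\chi\nabla\chi\cdot\nabla w+a|\nabla\chi|^2\Big]d\omega_0 .
\]
By Young's inequality, the bracket is at most $n(n-1)\chi^2+C|\nabla\chi|^2$. Since $W\leq T$ and $|\nabla\chi_j|\leq\varrho/j$, letting $j\to\infty$ gives
\[
\int_\Omega W\,d\omega_0\leq n(n-1)\int_\Omega W\varrho^{-2}\,d\omega_0 .
\]
The contribution of $\{\varrho^2\geq2n(n-1)\}$ is absorbed by the left side. On the complement, $W\varrho^{-2}\leq\varrho^{q-2}\leq C$. Letting $T\to\infty$ yields $\Phi(0)\leq C(n,a)$. By M\"obius invariance the same bound holds on $\bH$, and Theorem \ref{thm:crit} applies after rescaling.\qed

\section{Singularities of maximal dimension: Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

\subsection{A lower bound for the width}

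\begin{lem}\label{lem:lower}
Let $\Sigma\subset\bS^n$ be a closed submanifold of dimension $k$, and let $g=\varrho^2g_0$ be complete on $\bS^n\setminus\Sigma$, with $\varrho\to\infty$ at $\Sigma$. For each $D>0$ there is an embedded $(k+1)$-cube in $\bS^n\setminus\Sigma$ whose opposite faces are at $g$-distance at least $D$. In particular, $\UW_k=\infty$.
\end{lem}

\begin{proof}
Let $d$ be the round distance to $\Sigma$. Take a small coordinate cube $I^k\subset\Sigma$ and a unit normal field $\mathbf n$ along it. Consider the cube
\[
\{\exp_y(t\mathbf n):\ y\in I^k,\ t_2\leq t\leq t_1\}.
\]
For all small $t_1$, its opposite lateral faces are at round distance at least some fixed $c>0$. Choose $\tau$ so that $\varrho\geq D/c$ on $\{d\leq\tau\}$. By completeness, choose $t_1$ so that $\{d\leq t_1\}$ is at $g$-distance at least $D$ from $\{d\geq\tau\}$. A curve joining opposite lateral faces then has length at least $D$, whether or not it stays in $\{d\leq\tau\}$. Finally, choose $t_2$ so that $\{d\leq t_2\}$ is at distance at least $D$ from $\{d\geq t_1\}$. The last assertion follows from Lebesgue's lemma \ref{A:dim}.
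\end{proof}

\subsection{The singular example}

Put $\kappa=\frac{n-2s}2$, $q=n-\kappa$ and $k=\fl\kappa$. Write $\xi=(\xi',\xi'')\in\R^{k+1}\times\R^{n-k}$, and let $\Sigma=\{\xi''=0\}$ and $d(\xi)=\frac12|\xi''|$. Define
\[
\ell(r)=\begin{cases}1&\text{if }k<\kappa,\\(\log\frac1r)^{1/(2s)}&\text{if }k=\kappa,\end{cases}\qquad f=\big(d\,\ell(d)\big)^{-q}.
\]
In the second case this is the logarithmic profile of \cite{Pa,CD}; see also \cite{De} for related potentials. The function $f$ is integrable. The Green function of $P_s$ is a positive multiple of $|\xi-\xi_1|^{-2\kappa}$ \cite{Be}. So $v=P_s^{-1}f$ is positive, is smooth outside $\Sigma$, and satisfies
\[
v(\xi)\asymp\int_0^4r^{-2\kappa}\mu(B(\xi,r))\,\frac{dr}r,\qquad d\mu=f\,d\omega_0 .
\]

For $r\leq d=d(\xi)$ we have $\mu(B(\xi,r))\asymp r^nf(\xi)$. These radii contribute $O(d^{-\kappa}\ell(d)^{-q})$. For $d\leq r\leq\frac12$, integration in the normal variables gives
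\[
\mu(B(\xi,r))\leq Cr^k\int_0^rt^{\,n-k-1-q}\ell(t)^{-q}\,dt\asymp r^\kappa\ell(r)^{-\kappa},
\]
and the matching lower bound holds when $r\geq8d$. Therefore
\[
v\asymp\big(d\,\ell(d)\big)^{-\kappa},\qquad v^{q/\kappa}\asymp f=P_sv .
\]
As $q/\kappa>1$, the function $u=\eps v$ satisfies \eqref{eq:main} in distributions for small $\eps>0$.

The conformal factor is $\varrho=u^{1/\kappa}\asymp1/(d\,\ell(d))$, which tends to infinity at $\Sigma$. The metric is complete provided that $\int_0\frac{dr}{r\ell(r)}$ diverges. This is clear if $k<\kappa$. If $k=\kappa$, then $2s=n-2k$ is a positive integer, so $\frac1{2s}\leq1$ and the integral diverges as well. Lemma \ref{lem:lower} now gives part (1).

\subsection{The smooth examples}

Let $u_j$ be the average of $u\circ O$ over $O\in SO(n+1)$, taken against smooth probability densities whose supports shrink to the identity. Then $u_j$ is smooth and positive. Since $P_s$ commutes with rotations, Jensen's inequality shows that $u_j$ satisfies \eqref{eq:main}. Also $u_j\to u$ locally uniformly outside $\Sigma$.

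Take the cube given by Lemma \ref{lem:lower}. Its closed $D$-neighborhood for $g$ is compact in $\bS^n\setminus\Sigma$. So, for large $j$, its opposite faces are at distance at least $D/2$ for $g_j=u_j^{2/\kappa}g_0$. By \ref{A:dim}, $\UW_k(\bS^n,g_j)\geq D/2$. As $D$ is arbitrary, part (2) follows.\qed

\begin{remark}
The index in Theorem \ref{thm:surgery} is optimal too. Let $m=\fl{n/2}$. The example above with $s=1$ is $M\cong\R^m\times\bS^{n-m}$. Suppose that $M$ bounds a manifold $H$ which is an $(m-1)$-handlebody. With $\mathbb Z_2$ coefficients, $H^m_c(H)=0$ and $H_c^{m+1}(H,M)\cong H_{n-m}(H)=0$. This contradicts $H^m_c(M)\neq0$.
\end{remark}

\begin{remark}
Theorem \ref{thm:spec} is optimal whenever $\kappa_a$ is not an integer. Indeed, let $k=\fl{\kappa_a}$. On $\bS^n\setminus\bS^k\cong\bH^{k+1}\times\bS^{n-k-1}$ with the product metric, the bottom of the spectrum of $-a\Delta+R$ is $A(k)>0$, while $\UW_k=\infty$ by Lemma \ref{lem:lower}.
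\end{remark}

\appendix
\section{Some known results}\label{app}

\begin{enumerate}
\renewcommand{\theenumi}{(A\arabic{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\item\label{A:liouville} \emph{The Liouville theorem} \cite{SY,LUY,CL}. Let $(M^n,g)$, $n\geq3$, be complete and LCF with $R_g\geq0$. Then the developing map $\widetilde M\to\bS^n$ is injective, and the boundary of its image has zero Newtonian capacity. Such a set does not separate, so it is the whole complement of the image.

\item\label{A:remov} \emph{Removable sets for supersolutions} (classical). Let $\Sigma\subset\bS^n$ be compact with zero Newtonian capacity, and let $\lambda>0$. Suppose that $f\geq0$ is smooth on $\bS^n\setminus\Sigma$ and $h=(-\Delta+\lambda)f\geq0$ there. Then $f,h\in L^1(\bS^n)$ and $(-\Delta+\lambda)f\geq h$ in distributions on $\bS^n$. In particular, $\int h\leq\lambda\int f$.

\item\label{A:sard} \emph{The Sard--Federer theorem} \cite[3.4.3]{Fe}. For a $C^\infty$ map from an open subset of $\R^{N}$ to $\R^{N'}$, the image of the set where the differential has rank at most $\nu$ has Hausdorff dimension at most $\nu$.

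\item\label{A:davies} \emph{Davies' theorem} \cite{Da}. A compact subset of the plane that contains a unit segment in every direction has Hausdorff dimension two.

\item\label{A:morse} \emph{Density of Morse functions} \cite{He}. On a smooth orbifold, the functions with only nondegenerate critical points are dense in the strong $C^\infty$ topology.

\item\label{A:dim} \emph{Dimension theory} \cite{HW}. A separable metric space with zero $(m+1)$-dimensional Hausdorff measure has covering dimension at most $m$ (Szpilrajn). A continuous map from a $(k+1)$-cube to a simplicial complex of dimension at most $k$ has a fiber that meets two opposite faces (Lebesgue).
\end{enumerate}

\end{document}
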